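# Steered Window Network Coding for Wireless Multicast: Optimal Delay Scaling with Constant Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the multicast of a packet stream to $n$ receivers over independent, identical erasure channels, with one shared feedback bit per slot. Let $\delta$ be the gap between the rate and the capacity. The moving window scheme of Wu, Sun, Yang, Srinivasan and Shroff has an average delay of order $1/\delta^2$. We construct a scheme with the same feedback whose average delay is $O(\min\{\sqrt n\log^2 n/\delta,\ 1/\delta^2\})$, and $O(\sqrt n/\delta)$ in heavy traffic. Its delay tail decays at the best possible rate, that of a single receiver with full feedback. We also prove that every scheme, linear or not, has average delay $\Omega(\min\{\sqrt n/\delta,\ 1/\delta^2\})$. This determines the optimal delay up to a constant factor in heavy traffic and for $n\ge1/\delta^2$, and up to a factor $O(\log^2 n)$ in between. The construction uses very large packets and is meant to identify the limits of the model.

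## I. Introduction

A multicast transmitter has to repair different losses at different receivers, using only a little feedback. Batch codes need one acknowledgment per batch, but the batch must grow with the number of receivers $n$ [2]. Moving Window Network Coding with Anonymous Feedback (MWNC-AF), due to Wu et al. [1], avoids this growth with one shared beacon per slot.

Let $\gamma$ be the reception probability, $\lambda$ the injection rate, and $\delta=\gamma-\lambda$. Theorems 1 and 2 of [1] show that, under its best injection process, MWNC-AF has average delay $O(1/\delta^2)$ and a delay tail with decay rate
$$\Phi=\lambda\log\frac{\lambda}{\gamma}+(1-\lambda)\log\frac{1-\lambda}{1-\gamma}.$$
This rate is of order $\delta^2$. A single receiver served by retransmissions does much better: its average delay is of order $1/\delta$ and its decay rate is of order $\delta$.

**How much of this gap can one shared beacon close?** We answer this question with a new scheme, Steered Window Network Coding with Anonymous Feedback (SWNC-AF), and with converse bounds.

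- For every $n$, SWNC-AF attains the single-receiver decay rate $\theta^*>\Phi$, and no scheme does better. (Theorem 1)
- The same scheme has average delay $O(\sqrt n/\delta)$ in heavy traffic. For all $n$ and $\delta$, its average delay is $O(\min\{\sqrt n\log^2n/\delta,\ 1/\delta^2\})$, so it remains bounded in $n$. (Theorem 2)
- Every scheme has average delay $\Omega(\min\{\sqrt n/\delta,\ 1/\delta^2\})$. (Theorem 3)
- No tail bound that is uniform in $n$ can have a decay rate above $\Phi$. (Theorem 4)

Theorems 1–3 also cover more frequent and less frequent feedback.

Section II reviews earlier work. Section III gives the model and the scheme, Section IV states the results, and Section V concludes. The proofs are in the appendices.

## II. Related Work

Delay of order $1/\delta$ has been studied when every receiver acknowledges every slot. For two receivers it follows from the scheme of Durvy et al. [5], as noted in [3]. It was conjectured, on the basis of simulations, for a three-receiver scheme in [3] and for a scheme with any number of receivers in [4]; see also [6]. We know of no earlier proof of this order for $n\ge3$. With anonymous feedback, the later work [7] reduces the delay by merging sessions across several channels, whereas we keep a single channel.

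For one receiver, $\theta^*$ is the uncertainty-focusing bound of Sahai [8]. The same paper, extending an argument of Pinsker, bounds the decay rate without feedback, and we adapt that argument in Theorem 4. The rate $\Phi$ also appears in the feedback-free analysis of [9]. Batch sizes that depend on the backlog were studied in [10].

We borrow two ideas from other fields. One of our inner codes indexes its symbols by all Boolean functions on a cube. This device comes from amortized secret sharing [11], [12] and amortized branching programs [13], and we combine it with Shamir's polynomial shares [14]. Our converse uses the mutual-information bound on selection bias of Russo and Zou [15].

## III. System Model

### A. Channel Model

There are $n\ge2$ receivers. In slot $t$ the transmitter sends one packet $x[t]$, which receiver $i$ obtains if $c_i[t]=1$. The $c_i[t]$ are independent Bernoulli$(\gamma)$ variables, and $0<\lambda<\gamma<1$. We use the constant injection process of [1]. Thus $A[t]=\lfloor\lambda t\rfloor$ packets are available in slot $t$, and packet $p_m$ arrives in slot $a_m=\lceil m/\lambda\rceil$.

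Feedback uses beacon sub-slots, placed at the ends of slots on a fixed schedule. In each sub-slot, all nodes learn whether at least one receiver sent a beacon. Any $\nu$ consecutive slots contain exactly $n$ sub-slots. One beacon per slot, as in MWNC-AF, gives $\nu=n$. One beacon every $B_{AF}$ slots gives $\nu=nB_{AF}$, and full feedback gives $\nu=1$.

A *scheme* chooses a finite packet alphabet and may use a shared random seed. The packet $x[t]$ is any function of the available packets, the seed and the past beacon outcomes. A receiver's beacons may depend on its index, its erasures, the seed and the past outcomes. They may not depend on the payload, since they would otherwise form a second data channel.

Packet $p_m$ is *delivered* once the received packets determine $p_1,\dots,p_m$, whatever the payload. Let $D_{i,m}$ be its delivery slot at receiver $i$ minus $a_m$. This is the decoding delay of [1], where decoding is always in order. Define
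$$\overline D=\limsup_{M\to\infty}\frac1{nM}\sum_{i\le n}\sum_{m\le M}\mathbb E D_{i,m},\qquad
\mathbb P(D>k)=\limsup_{M\to\infty}\frac1{nM}\sum_{i\le n}\sum_{m\le M}\mathbb P(D_{i,m}>k).$$
Our upper bounds also hold for each receiver separately. The letters $c,C$ denote positive constants that depend only on $\gamma$ and may change from line to line. The symbol $\asymp$ means equality up to such constants.

### B. Multicast Transmission Design

A packet is a vector of $L$ symbols over a field $\mathbb F$ of odd order. All dimensions are measured in packets, so they are multiples of $1/L$. A *random packet over* a set of symbols consists of $L$ independent uniform linear combinations of them, with coefficients drawn from the seed.

#### 1) Encoder

In *plain mode*, each slot carries a random packet over all available data. This gives the delay behavior of MWNC-AF.

In *steered mode*, time is divided into frames of $T$ slots. The packets that arrive during one frame form the *batch* of the next. Each batch is padded to size $B=\lceil\lambda T\rceil$ with dummy packets, which decoders treat as unknown. The *window* consists of all batches so far, together with any packets that were waiting when the encoder started.

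The encoder maintains a subset of the window symbols, called the *pool*, which is initially empty. At the start of each frame, before the new batch is added, it tosses a fair coin from the seed. On heads it *resets* the pool to the whole window. The frame then has two parts.

- The first part consists of *rounds*. At the start of round $s$, an amount $J_s$ of fresh symbols from the batch joins the pool. Each transmitted packet is the sum of a random packet over the pool and an *inner component*. The inner component is a linear function of other symbols of the batch, called *inner symbols*, which stay outside the pool during this frame.
- Every remaining slot carries a random packet over the whole window.

The rule that selects the inner components and the $J_s$ is the *inner code*.

#### 2) Decoder

Let $V_i$ be the span of the coefficient vectors received by receiver $i$. Let $Q_i$ be its codimension in the window, and let $P_i$ be the codimension of $V_i\cap\text{pool}$ in the pool. If $P_i=0$, then all batches preceding the last reset have been delivered. A received symbol that does not enlarge $V_i$ is *wasted*.

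A symbol received in a round is *redundant* if its inner component is spanned by those already received in this frame. A non-redundant symbol enlarges $V_i$ and leaves $P_i$ unchanged. From a redundant symbol the receiver can cancel the inner component, which leaves a new random combination of the pool. For generic coefficients, this lowers $P_i$ by one symbol if $P_i>0$, and is wasted otherwise.

Let $Y_s$ be the amount of redundant symbols in round $s$, and put $\xi_s=Y_s-J_s$. Then the round has the effect
$$P_i\ \longmapsto\ (P_i-\xi_s)^+,\qquad\text{with waste }(\xi_s-P_i)^+. \tag{1}$$
The second part of a frame does not increase $P_i$, and it wastes nothing while $Q_i>0$. A frame with $N$ receptions and waste $w$ in its rounds therefore has the effect
$$Q_i\ \longmapsto\ (Q_i+B-N+w)^+. \tag{2}$$

#### 3) Anonymous Feedback

A receiver is *active* from a reset until the first round that ends with $P_i=0$. Otherwise it is *inactive*. Our inner codes use the beacons to make $\mathbb E\xi_s$ positive for active receivers and negative for inactive ones. An active receiver then decodes the pool long before $Q_i$ returns to zero. An inactive receiver drifts away from $P_i=0$ and wastes little. Two such codes are given in Appendices H and I.

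The beacons also protect against rare large backlogs. The scheme proceeds in *steps*, with parameters $q_0$ and $H$ satisfying $\lambda H>q_0+1$. Let $q$ be the number of available packets not yet *confirmed* as delivered to everyone.

- **Coding step** ($q\le q_0$). Start the encoder afresh on the unconfirmed packets and the subsequent arrivals, and run it for $H$ slots. Then confirm the longest prefix delivered to everyone. A binary search with beacons finds it in $O(\nu\log H)$ slots.
- **Block step** ($q>q_0$). Send random packets over the oldest $b=\lceil\sqrt q\rceil$ unconfirmed packets. Receivers send beacons until they have decoded the block, and the first silent sub-slot confirms it.

The mode, the inner code and the remaining parameters are chosen in Appendix C.

## IV. Performance Analysis of SWNC-AF

### A. Decoding Delay

Let $G(\theta)=\gamma e^\theta/(1-(1-\gamma)e^\theta)$ be the moment generating function of the time between receptions. Let $\theta^*$ be the unique root of
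$$G(\theta)=e^{\theta/\lambda},\qquad 0<\theta<-\log(1-\gamma).$$
In [1], this root governs the encoder queue length. Here it governs the delay.

**Theorem 1.** *For all $n$, $\nu$ and $\lambda<\gamma$, SWNC-AF over any sufficiently large field satisfies*
$$-\lim_{k\to\infty}\frac1k\log\mathbb P(D>k)=\theta^*>\Phi .$$
*Every scheme satisfies $\mathbb P(D>k)\ge e^{-\theta^*k-o(k)}$.*

The proof is in Appendix B. For $\gamma=0.6$ and $\lambda=0.5$, one of the settings simulated in [1], we have $\theta^*=\log\frac32\approx0.405$ and $\Phi=\frac12\log\frac{25}{24}\approx0.020$.

**Theorem 2.** *For all $n$, $\nu$ and $\lambda<\gamma$, the parameters of SWNC-AF can be chosen so that Theorem 1 holds and*
$$\overline D\le C\min\left\{\frac{\sqrt{\nu+\log^3n}\,\log^2n}{\delta},\ \frac1{\delta^2}\right\}.$$
*If $\delta\le e^{-Cn}/\sqrt\nu$, they can be chosen so that Theorem 1 holds and $\overline D\le C\sqrt\nu/\delta$.*

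The proof is in Appendix C.

### B. Scheme-Independent Lower Bounds

**Theorem 3.** *For all $n\ge2$, $\nu$ and $\lambda<\gamma$, every scheme satisfies*
$$\overline D\ge c\min\left\{\frac{\sqrt\nu}{\delta},\ \frac1{\delta^2}\right\}.$$

The proof is in Appendix D.

Let $D^*$ be the infimum of $\overline D$ over all schemes. With one beacon per slot, Theorems 2 and 3 give
$$c\min\left\{\frac{\sqrt n}{\delta},\frac1{\delta^2}\right\}\le D^*\le C\min\left\{\frac{\sqrt n\log^2n}{\delta},\frac1{\delta^2}\right\}.$$
Moreover, $D^*\asymp\sqrt n/\delta$ for $\delta\le e^{-Cn}$, and $D^*\asymp1/\delta^2$ for $n\ge1/\delta^2$.

For a general feedback schedule, the heavy-traffic delay is $D^*\asymp\sqrt\nu/\delta$. Sending beacons $B_{AF}$ times less often therefore costs a factor of order $\sqrt{B_{AF}}$. With full feedback, the heavy-traffic constant is bounded independently of $n$.

**Theorem 4.** *For each $n$, take any scheme with one beacon per slot, and let $\mathbb P_n(D>k)$ be its delay tail. Then, as $k\to\infty$,*
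$$\liminf_{n\to\infty}\mathbb P_n(D>k)\ge e^{-\Phi k-o(k)}.$$

The proof is in Appendix E. The convergence in Theorem 1 thus cannot be uniform in $n$, and the decay rate of MWNC-AF is optimal when $n$ tends to infinity first.

*Remark 1.* A receiver with a known reception probability $\gamma_i>\gamma$ can discard packets at random to emulate $\gamma$. The upper bounds therefore extend to unequal channels, but they give every receiver the guarantee of the weakest one.

*Remark 2.* The conjecture of [4] has a short direct proof, although with a constant $e^{O(n^2)}$. That scheme has Bernoulli arrivals and full feedback. It combines only the oldest undecoded packets of the receivers, and each transmission is innovative for every receiver that lacks a packet.

Let $d$ be the codimension of $V_i\cap\operatorname{span}(p_1,\dots,p_m)$ in that span. When $p_m$ arrives, $d$ is the length of a single-server queue, with average $O(1/\delta)$. In any $n$ consecutive slots, with probability $(\gamma(1-\gamma)^{n-1})^n$, receiver $i$ hears everything and the others hear nothing. If $d>0$, receiver $i$ then decodes its oldest missing packet. Otherwise it would hold $n$ independent combinations of at most $n$ fixed packets, including that one. So $d$ falls by at least one, and the average delivery delay is at most $n(\gamma(1-\gamma)^{n-1})^{-n}\cdot O(1/\delta)$.

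## V. Conclusions

One anonymous beacon per slot suffices for the single-receiver decay rate and for an average delay of order $1/\delta$. The optimal heavy-traffic constant is of order $\sqrt n$.

Two questions remain open. First, we have not removed the factor $\log^2n$ between the bounds at intermediate loads. Second, our construction does not retain the $O(\log n)$ complexity of MWNC-AF. It needs large fields, and the code of Appendix I needs packets of length at least exponential in $n$.

## Appendix A. Preliminaries

If $\phi$ is a function of $T$ independent bits and each bit changes it by at most one, the bounded differences inequality gives
$$\mathbb E e^{x(\phi-\mathbb E\phi)}\le e^{x^2T/8}\qquad(x\in\mathbb R). \tag{3}$$

When analyzing the plain and steered modes, we treat the random coefficients as independent indeterminates. This idealization is removed at the end of Appendix C. We take $L$ large enough that rounding the $J_s$ to multiples of $1/L$ does not affect the inequalities below.

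**Lemma 1.** *Fix a receiver and at most $M$ consecutive rounds of a frame, possibly ended at a stopping time. Let $0<\mu\le\sigma$. Suppose that, given the past, $\mathbb Ee^{|\xi_s|/\sigma}\le2$. Suppose also that $\mathbb E\xi_s\ge\mu$ if the receiver starts round $s$ active, and $\mathbb E\xi_s\le-\mu$ otherwise.*

*(a) The waste $w$ in these rounds satisfies $\mathbb Ee^{\mu w/(2\sigma^2)}\le10$. The same holds if instead $\mathbb E\xi_s\le-\mu$ in every round.*

*(b) The probability that all $M$ rounds are run, the receiver stays active, and $P_i$ falls by less than $\mu M/2$ is at most $8\sigma^2/(\mu^2M)$.*

The proof is in Appendix F. Both inner codes are built from the following two components.

**Groups.** Let $\kappa$ and $1/\varepsilon$ be positive integers, with $\varepsilon$ small. Put $g=(\kappa/\varepsilon)^2$ and $K=\lceil\gamma g\rceil$. Take a maximum distance separable (MDS) code of dimension $K$ and length $\kappa+g$, with packets as coordinates. The first $\kappa$ coordinates are a prescribed *key*, and $K-\kappa$ fresh inner packets complete the codeword. The last $g$ coordinates are the inner components of $g$ slots.

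A receiver with $N$ receptions in these slots is in one of three *states*:

- It *holds* the key if $N\ge K$. Its inner components then determine the key.
- It is *blind* if $N\le K-\kappa$. Every key then extends to a codeword that vanishes on the received coordinates.
- It is *partial* otherwise.

By the Berry–Esseen theorem, the first two states each have probability $\frac12+O(\varepsilon)$.

**Links.** A link is a vector of $\kappa$ packets that depends linearly on earlier inner symbols. It is MDS-encoded into the inner components of $\lceil10\kappa/\gamma\rceil$ slots. Let $N'$ be the number of these slots that a receiver hears. Markov's inequality for the time of the $\kappa$-th reception gives $\mathbb P(N'\ge\kappa)\ge0.9$.

The receiver's *ambiguity space* consists of the assignments to the inner symbols on which all its previously received inner components vanish. Let $\Delta\in[0,\kappa]$ be the codimension of the image of this space under the link map. The received coordinates have rank $\min(N',\kappa)$ on the link vector, and restricting to that image lowers the rank by at most $\Delta$. Hence the redundancy in the link slots is
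$$(N'-\kappa)^++\Delta',\qquad0\le\Delta'\le\Delta. \tag{4}$$
Here $\Delta'=\Delta$ if $N'\ge\kappa$, and $\Delta'=\min(N',\kappa)$ if $\Delta=\kappa$.

While the transmitter collects beacons, it uses *polling slots*. Their inner components are fresh packets, which are never redundant.

## Appendix B. Proof of Theorem 1

Here and in Appendix C, $c'$ and $C'$ may depend on $n,\nu,\lambda,\gamma$, but not on $H$ or $\mathbb F$.

**Achievability.** Let $|\mathbb F|\ge4G(\theta^*)$ and $0<\theta\le\theta^*$. In a block step we use the same coefficients in all $L$ symbol positions. A receiver that lacks $j$ dimensions of the block then wastes a reception with probability $|\mathbb F|^{-j}$. Its decoding time has moment generating function
$$\prod_{j=1}^b\frac{G(\theta)(1-|\mathbb F|^{-j})}{1-G(\theta)|\mathbb F|^{-j}}\le2G(\theta)^b.$$
The duration $\tau$ of the step exceeds the largest decoding time by at most $\nu$. If $q'$ is the backlog after the step, then
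$$\mathbb Ee^{\theta\tau}\le C'G(\theta)^b,\qquad q'\le q-b+\lambda\tau+1. \tag{5}$$

For $\theta<\theta^*$, strict convexity of $\log G$ gives $G(\theta)e^{-\theta/\lambda}<1$. Since $b\to\infty$ with $q$, (5) implies
$$\mathbb E[e^{\theta q'/\lambda}\mid q]\le\tfrac12e^{\theta q/\lambda}+\text{const}.$$
Coding steps satisfy this too, because they have bounded length and start with $q\le q_0$. So $\mathbb Ee^{\theta q/\lambda}$ is bounded over all steps, for each $\theta<\theta^*$.

A packet confirmed in a step has delay at most $(q+1)/\lambda+\tau$. For a block step, the conditional mean of $\sum e^{\theta D_{i,m}}$ over its packets is therefore at most $C'bG(\theta)^be^{\theta q/\lambda}$. Since $b=o(q)$, this is $O(e^{\theta'q/\lambda})$ for any $\theta'\in(\theta,\theta^*)$, so its mean is bounded. For a coding step, the sum itself is bounded.

Because $\lambda H>q_0+1$, any two consecutive steps confirm at least one packet. Thus $\sum_{m\le M}\mathbb Ee^{\theta D_{i,m}}=O(M)$, and $\mathbb P(D>k)=O(e^{-\theta k})$ for every $\theta<\theta^*$.

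**Converse** (as in [8]). If $D_{i,m}\le k$ and $m\ge j$, receiver $i$ must have at least $j$ receptions in slots $a_{m-j+1},\dots,a_m+k$. There are at most $j/\lambda+k+1$ such slots. Put $x=(\log G)'(\theta^*)>1/\lambda$ and $j=\lceil(k+1)/(x-1/\lambda)\rceil$. Then $\mathbb P(D_{i,m}>k)$ is at least the probability that $j$ receptions take more than $jx$ slots. By Cramér's theorem, this probability is
$$e^{-j(\theta^*x-\log G(\theta^*))-o(j)}=e^{-\theta^*k-o(k)}.$$

**Comparison with $\Phi$.** Let $\psi(x)=-\log(1-\gamma+\gamma e^{-x})$. This function is increasing and strictly concave, and $\psi(\theta^*/\lambda)=\theta^*$. We have $\Phi=\max_x(\psi(x)-\lambda x)$, and the maximand vanishes at $0$ and at $\theta^*/\lambda$. The maximum is attained strictly between these points, so $\Phi<\psi(\theta^*/\lambda)=\theta^*$. ∎

## Appendix C. Proof of Theorem 2

Let $2\delta\le h\le1$ and $T=\lceil7/(h\delta)\rceil$. An inner code *steers at rate $h$* if its rounds fit in a frame, it uses at most $B$ fresh packets per frame, and the following hold for each receiver, given the past and the frame's coin.

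- **(S1)** If the receiver is active, then with probability at least $1/2$ it becomes inactive or $P_i$ falls by at least $hT$ during the frame.
- **(S2)** Its waste in the rounds of the frame satisfies $\mathbb Ee^{hw}\le e$.

Consider an encoder that starts with at most $q_0$ waiting packets and is never interrupted. We say that it *has delay $d$* if, uniformly in the receiver and the starting conditions,
$$\sup_m\mathbb ED_{i,m}^2<\infty,\qquad\limsup_{m\to\infty}\mathbb ED_{i,m}^2\le d^2. \tag{6}$$

**Lemma 2.** *If the inner code steers at rate $h$, then the steered mode has delay $C/(h\delta)$.*

**Lemma 3.** *If $\delta\le e^{-Cn}/\sqrt\nu$, some inner code steers at a rate $h\asymp1/\sqrt\nu$.*

**Lemma 4.** *There is a rate $h\asymp1/(\sqrt{\nu+\log^3n}\,\log^2n)$ at which some inner code steers whenever $\delta\le ch$.*

These lemmas are proved in Appendices G, H and I.

**The plain mode has delay $C/\delta^2$.** Suppose $p_m$ arrives $t$ slots after the start and $D_{i,m}>k$. Consider the maximal run of slots, ending at $a_m+k$, after each of which $Q_i>0$. Its length is some $u\ge k$, and it contains fewer than $\lambda u+1$ receptions. If the run reaches back to the start, this bound becomes $\lambda u+1+q_0$, and then $u\ge t+k$.

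Let $N(u)$ count the receptions in the $u$ slots ending at $a_m+k$. By (3), $e^{4\delta(\gamma u-N(u))-2\delta^2u}$ is a supermartingale in $u$. The maximal inequality gives
$$\mathbb P(D_{i,m}>k)\le e^{4-2\delta^2k}\left(1+e^{4q_0-2\delta^2t}\right),$$
which proves the claim.

If the condition $\delta\le ch$ of Lemma 4 fails, then $1/\delta^2\le C/(h\delta)$. So, for each bound in Theorem 2, some mode has a delay $d$ of that order. It remains to show that the complete scheme, over a finite field, can achieve $\overline D\le d+1$.

**Block steps.** Let the *cost* of a slot be the number of available packets not delivered to receiver $i$ by its end. Costs add up to delays.

Apply (5) with $\theta=\theta^*/2$. By Jensen's inequality, $\lambda\mathbb E\tau\le(1-c')b+C'$, and the same bound (5) gives $\mathbb E\tau^2\le C'b^2$. Hence we can fix $q_0$ so that
$$\mathbb E[q'^2\mid q]\le q^2-c'qb\qquad\text{for }q>q_0.$$
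The expected cost of the step is at most $\mathbb E[\tau(q+\tau)]\le C'qb$. By telescoping, a run of block steps that starts from backlog $q$ has expected total cost at most $C'q^2$.

**Coding steps.** Let $H\to\infty$ with the other parameters fixed. By (6), the first $H$ slots of a coding step have expected cost at most $\lambda H(d+o(1))$.

Let $U_i\le q_0+H$ be the number of packets undelivered to receiver $i$ after these slots. At most one packet arrives per slot, so (6) gives $\mathbb P(U_i>q_0+x)=O(x^{-2})$. Thus $\mathbb EU_i^2=O(\log H)$. The backlog after the binary search is at most $\sum_iU_i+O(\log H)$. The search and the block steps that follow it therefore have expected cost $O(\log^2H)$.

**Finite fields.** For fixed $H$, a coding step is determined by its erasures, its other discrete choices, and the ranks of finitely many matrices. The number and the degrees of the relevant minors are bounded independently of $\mathbb F$. By the Schwartz–Zippel lemma, for large $\mathbb F$ the step agrees with its generic version except with probability $H^{-3}$. The exceptional event has expected cost $O(H^2)$ when it occurs, including the subsequent block steps.

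So each coding step, together with the block steps after it, has conditional expected cost at most $\lambda H(d+o(1))$. The first $M$ packets are confirmed within the first $a_M/H+2$ such cycles. Hence $\overline D\le d+o(1)$. We choose $H$ large, and then $\mathbb F$ large. ∎

## Appendix D. Proof of Theorem 3

We show that a small delay forces the backlogs of different receivers to be close, and that keeping them close wastes more than $\delta$ per slot.

Assume $\overline D<\infty$, and let the payload be uniformly distributed. Let $\mathsf H$ denote entropy over the payload, in units of packets, with the seed and all erasures fixed. Let $y_i[t]$ be the packets received by $i$ up to slot $t$, and put
$$Q_i[t]=\mathsf H(p_{\le A[t]}\mid y_i[t])=A[t]-\mathsf H(y_i[t]).$$
One reception adds at most one to $\mathsf H(y_i[t])$. Hence
$$Q_i[t]=Q_i[t-1]+A[t]-A[t-1]-c_i[t]+w_i[t],\qquad w_i[t]\ge0.$$

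Since $Q_i[t]$ is at most the number of undelivered packets, $\sum_i\mathbb EQ_i[N]$ is bounded along some sequence $N\to\infty$. Write $\langle\cdot\rangle$ for the average over $i\le n$ and $t\le N$ along this sequence. Summing the recursion gives $\langle\mathbb Ew_i[t]\rangle=\delta+o(1)$.

**Backlogs are rarely close.** Put $Z_i=Q_i-Q_{i+1}$, with indices modulo $n$, and $v=\gamma(1-\gamma)$. For $a>0$, let $\varphi$ be the even convex function with $\varphi(0)=0$ whose second derivative is $1/(a+1)$ on $[-a-1,a+1]$ and zero elsewhere. It is $1$-Lipschitz.

The increment $c_{i+1}[t]-c_i[t]$ is independent of the past, with mean zero and variance $2v$. Therefore
$$\mathbb E\varphi(Z_i[t])-\mathbb E\varphi(Z_i[t-1])\ge\frac v{a+1}\mathbb P(|Z_i[t-1]|\le a)-\mathbb Ew_i[t]-\mathbb Ew_{i+1}[t].$$
Averaging gives
$$\langle\mathbb P(|Z_i[t]|\le a)\rangle\le2\delta(a+1)/v+o(1). \tag{7}$$

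**A small delay makes them close.** Put $T=\lceil16\overline D\rceil$ and fix $t>T$. Let $\mathcal F$ consist of the seed and all erasures up to slot $t-T$. For the interval $(t-T,t]$, let $F$ be the beacon outcomes and $R_i$ the set of slots heard by $i$. For a subset $R$ of this interval, define
$$\phi(R)=\mathsf H\big(p_{\le A[t]}\mid p_{\le A[t-T]},\,(x[\tau])_{\tau\in R}\big).$$
The function $\phi$ is determined by $(\mathcal F,F)$, and each slot changes it by at most one. Let $\bar\phi$ be its mean on an independent Bernoulli$(\gamma)$ set.

The sets $R_i$ are independent given $\mathcal F$, and $F$ has at most $n(T/\nu+1)$ bits. Hence the mutual informations $I_i=I(R_i;F\mid\mathcal F)$ satisfy
$$\sum_iI_i\le n(T/\nu+1)\log2. \tag{8}$$
The Donsker–Varadhan inequality and (3) give, for $x>0$,
$$x\,\mathbb E|\phi(R_i)-\bar\phi|\le I_i+\log2+x^2T/8.$$
Averaging over $i$ and optimizing $x$, we obtain
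$$\frac1n\sum_i\mathbb E|\phi(R_i)-\bar\phi|\le\sigma:=\sqrt{T+T^2/\nu}.$$

If $p_{A[t-T]}$ has been delivered to $i$ by slot $t$, then $Q_i[t]=\phi(R_i)$. Otherwise that packet has delay greater than $T$. Each packet plays this role for at most $2/\lambda$ values of $t$, so the second case has average probability at most $2\overline D/T+o(1)\le\frac18+o(1)$.

By Markov's inequality, $\langle\mathbb P(|Q_i[t]-\bar\phi|>8\sigma)\rangle\le\frac14+o(1)$. Since $\bar\phi$ does not depend on $i$,
$$\langle\mathbb P(|Z_i[t]|\le16\sigma)\rangle\ge\tfrac12-o(1).$$
Comparing this with (7) and using $\sigma\ge1$ gives $\sigma\ge v/(68\delta)$. Hence $T\ge c\min\{1/\delta^2,\sqrt\nu/\delta\}$.

Finally, $\overline D\ge1-\gamma$, because an erasure in slot $a_m$ delays $p_m$. So $T\le C\overline D$. ∎

## Appendix E. Proof of Theorem 4

We keep the notation $\mathsf H$. A set $R\subseteq\{a_m,\dots,a_m+k\}$ *fails for $m$* if $\mathsf H(p_m\mid p_{<m},(x[\tau])_{\tau\in R})>0$. If the set heard by receiver $i$ fails, then $D_{i,m}>k$.

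Add a silent listener with independent erasures and reception probability $\gamma'<\lambda$. By the chain rule, the number of $m\le M$ for which its set does not fail is at most its number of receptions up to slot $a_M+k$. Its failure probability, averaged over $m\le M$, is therefore at least $1-\gamma'/\lambda-o(1)$ as $M\to\infty$.

Restrict to sets whose size is within $k^{2/3}$ of $\gamma'k$, and change the measure. A silent listener with reception probability $\gamma$ then has average failure probability at least $e^{-k\Phi'-o(k)}$. Here $\Phi'$ is $\Phi$ with $\lambda$ replaced by $\gamma'$, and the $o(k)$ term does not depend on the scheme.

The family of failing sets for $m$ is determined by the history before slot $a_m$ and by $k$ beacon outcomes. As in (8), these outcomes carry on average at most $k/n$ bits about one receiver's set. By Pinsker's inequality, the average failure probability of the real receivers is within $\sqrt{k/n}$ of that of the silent listener. Thus
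$$\mathbb P_n(D>k)\ge e^{-k\Phi'-o(k)}-\sqrt{k/n}.$$
Let $n\to\infty$, then $k\to\infty$, then $\gamma'\uparrow\lambda$. ∎

## Appendix F. Proof for Lemma 1

Put $\beta=\mu/\sigma^2\le1/\sigma$. The exponential series gives, conditionally on the past,
$$\mathbb E\xi_s^2\le2\sigma^2,\qquad\mathbb Ee^{\beta\xi_s}\le1+\beta\mathbb E\xi_s+\beta^2\sigma^2.$$
Part (b) follows from Chebyshev's inequality for the martingale with increments $\xi_s-\mathbb E[\xi_s\mid\text{past}]$.

For (a), first consider the rounds with $\mathbb E\xi_s\le-\mu$. In these rounds $\mathbb Ee^{\beta\xi_s}\le1$. By (1), their total waste $w'$ is at most the largest partial sum of their $\xi_s$, the empty sum included. The maximal inequality gives $\mathbb P(w'>x)\le e^{-\beta x}$. So $\mathbb Ee^{\beta w'/2}\le2$, given everything before these rounds.

The active rounds are $1,\dots,\tau$ for a stopping time $\tau$, and only the last of them can produce waste. Call this waste $W$, and let $P^{(s)}$ be the value of $P_i$ before round $s$. Put
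$$X=\mathbb Ee^{W/\sigma}<\infty,\qquad\Gamma=\mathbb E\sum_{s\le\tau}e^{-P^{(s)}/(2\sigma)}.$$
In an active round, $\mathbb Ee^{\xi_s/(2\sigma)}\ge1+\mu/(2\sigma)$. Telescoping gives
$$\frac\mu{2\sigma}\Gamma\le\mathbb Ee^{W/(2\sigma)}\le\sqrt X.$$
On the other hand,
$$X\le1+\mathbb E\sum_{s\le\tau}e^{(\xi_s-P^{(s)})/\sigma}\le1+2\Gamma.$$
With $y=\mu/\sigma\le1$, these two inequalities imply $X\le(5/y)^2$. By Jensen's inequality, $\mathbb Ee^{\beta W/2}\le X^{y/2}\le(5/y)^y\le5$. Since $w=W+w'$, part (a) follows. ∎

## Appendix G. Proof for Lemma 2

Let $Q^f$ be the value of $Q_i$ before frame $f$, and let $X=B-N+w$ as in (2). Given the past, $\mathbb EX\ge-\delta T$. By the Cauchy–Schwarz inequality, (3) and (S2),
$$\mathbb Ee^{\delta X}\le\exp\left(\delta-\delta^2T+\tfrac14\delta^2T+\delta/h\right)\le e^{-\delta^2T/4}=:\varrho.$$
The last step uses $1+1/h\le2\delta T/7$.

The function $V(x)=e^{\delta x}-\delta x$ satisfies $V(x^+)\le V(x)$ and $e^{\delta x}\le2V(x)$. By (2),
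$$\mathbb EV(Q^{f+1})\le\varrho\,\mathbb EV(Q^f)+\delta^2T.$$
Since $\delta^2T\le5$, we have $\delta^2T/(1-\varrho)\le C$. Hence $\mathbb Ee^{\delta Q^f}\le K_f:=C+2\varrho^{f-1}V(q_0)$, and
$$\mathbb P(Q^f\ge jhT)\le K_fe^{-7j}.$$

Take a packet in the batch of frame $f$ and an integer $j\ge1$. Divide the next $j8^j$ frames into $8^j$ stretches of $j$ frames. Call a stretch *good* if the pool is reset in its first frame and in no other, and the event in (S1) occurs in each of its frames in which the receiver is active. Given the past, a stretch is good with probability at least $4^{-j}$.

A reset sets $P_i=Q_i$. If a good stretch starts with $Q_i<jhT$, then $P_i$ must reach zero during it, and the packet is delivered. Therefore
$$\mathbb P\big(D_{i,m}>(j8^j+2)T\big)\le K_f(8e^{-7})^j+e^{-2^j}.$$
Because $8^3<e^7$, summing over $j$ gives $\mathbb ED_{i,m}^2\le CK_fT^2$. The initially waiting packets are covered by taking $f=1$. This proves (6) with $d=CT$. ∎

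## Appendix H. Proof for Lemma 3

Take $\kappa=\lceil\sqrt\nu\rceil+1$. Fix $\varepsilon$ so that holding and being blind each have probability in $[0.49,0.51]$. Let $\pi$ be the law of a receiver's state in a group. Since $\kappa\ge2$, the local limit theorem shows that all three states have probability at least $c$. Put $\mu=\kappa/16$. The rounds form two stages.

**Stage 1** has $4M$ rounds. Each sends one group with a fresh key, followed by $2\nu$ polling slots. In these slots every receiver reports its state, using two sub-slots of its own. Each group thus gets a public vector of $n$ states. Choose $J_s$ so that $-\mu/32\le\mathbb E\xi_s\le-\mu/64$.

**Stage 2** has at most $M$ rounds. It stops as soon as some state vector has fewer than two unused groups. Each round proceeds as follows.

1. In $\nu$ polling slots, every receiver reports whether it is active.
2. Using the seed, draw two state vectors $z,z'$, each with law $\pi^{\otimes n}$. For active $i$, let $z_i=z_i'$. For inactive $i$, let $z_i$ and $z_i'$ be independent.
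3. Take two unused groups with these state vectors, and send the sum of their keys as a link.

A receiver that holds both keys has $\Delta=\kappa$. A receiver that is blind to either key has $\Delta=0$, since each group is used in only one link. So the conditional mean of $\Delta'$ in (4) is at least $0.9\cdot0.49\kappa>0.44\kappa$ for an active receiver, and at most $0.51^2\kappa<0.27\kappa$ for an inactive one. With $J_s=\mathbb E(N'-\kappa)^++0.35\kappa$, the drift conditions of Lemma 1 hold. By (3), the exponential moment condition holds in both stages with $\sigma=C\kappa$.

Each round lasts at most $\ell=C\kappa^2$ slots and uses at most $3\ell$ fresh packets. Take $M=\lfloor\gamma T/(30\ell)\rfloor$. Our hypothesis on $\delta$ gives $\lambda\ge\gamma/2$, so the rounds fit in the frame and in the batch. With $h=c/\sqrt\nu$ for a small $c$, we have $\mu M/4\ge hT$ and $M\ge c/(\delta\sqrt\nu)$.

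Apply Lemma 1(a) to each stage, with $\mu/64$ in place of $\mu$ in Stage 1. This gives $\mathbb Ee^{cw/\kappa}\le100$. Jensen's inequality then yields (S2), if the constant in $h$ is small enough.

For (S1), we bound three failure probabilities.

- Stage 1 raises $P_i$ by more than $\mu M/4$, while the receiver stays active, with probability at most $C/M$, by Chebyshev's inequality.
- Stage 2 stops early with probability at most $C^n/M$. Indeed, consider a state vector of probability $p\ge c^n$. Its supply is Binomial$(4M,p)$, and its demand is at most a sum of two Binomial$(M,p)$ variables. By Chebyshev's inequality, fewer than two groups remain with probability at most $C/(Mp)$. There are $3^n$ state vectors.
- The event in Lemma 1(b) for Stage 2 has probability at most $C/M$.

Under the hypothesis on $\delta$, these probabilities add up to at most $1/2$. Outside these events, the receiver becomes inactive or $P_i$ falls by at least $\mu M/4\ge hT$. ∎

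## Appendix I. Proof for Lemma 4

The preceding code needs exponentially many groups per frame. The next one needs only $O(\log n)$ groups per round, at the cost of longer packets.

Let $r$ be the least integer with $\binom{2r}r\ge8n$. Then $\binom{2r}r\le32n$ and $r\asymp\log n$. Put $\kappa=\lceil\sqrt{\nu/r^3}\rceil$ and $\varepsilon=\varepsilon_0/r$, where $\varepsilon_0$ is a small constant. A round consists of $2r$ groups, $32\nu$ polling slots and one link. Its length is $\ell\asymp r^3\kappa^2$.

**Keys.** Let $\Omega$ be the set of all functions from subsets of $\{1,\dots,2r\}$ to $\mathbb Z/2\mathbb Z$. For $1\le t\le2r$, let $\Pi_t$ be the permutation matrix on $\mathbb F^\Omega$ induced by replacing $\omega(S)$ with $\omega(S\triangle\{t\})$. These matrices are commuting involutions, so they have a common eigenbasis.

Choose nonzero $\alpha_t\in\mathbb F$ with distinct squares, and set
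$$\Lambda_t=\alpha_t\Pi_t,\qquad\Lambda_S=\prod_{t\in S}\Lambda_t,\qquad Z=\operatorname{diag}\big((-1)^{\omega(\emptyset)}\big).$$
Then
$$\Lambda_S^{-1}Z\Lambda_S=\operatorname{diag}\big((-1)^{\omega(S)}\big). \tag{9}$$

Take fresh inner vectors $f_0,\dots,f_r,f_0',\dots,f_r'\in\mathbb F^\Omega$. The key of group $t$ is
$$\Big(\sum_{j=0}^r\Lambda_t^jf_j,\ \sum_{j=0}^r\Lambda_t^jf_j'\Big).$$
This key has $2|\Omega|$ symbols. We let $2|\Omega|$ divide $L$ and run $\kappa L/(2|\Omega|)$ copies in parallel, so that each key has size $\kappa$.

In the common eigenbasis, the keys are values of scalar polynomials of degree at most $r$ at distinct nonzero points $\pm\alpha_t$. Suppose the keys in a set $S$ are required to vanish. Polynomial interpolation gives three cases.

- If $|S|>r$, all $f_j$ and $f_j'$ vanish.
- If $|S|<r$, the vectors $f_0,f_r,f_0',f_r'$ can be chosen freely.
- If $|S|=r$, then $f_r$ and $f_r'$ are free, $f_0=(-1)^r\Lambda_Sf_r$, and $f_0'=(-1)^r\Lambda_Sf_r'$.

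**Feedback.** Call a receiver *exact with set $S$* if $|S|=r$, it holds the keys in $S$, and it is blind to all others. Assign one beacon sub-slot to each $r$-element set. An active exact receiver sends a beacon in the sub-slot of its set.

Define $u\in\Omega$ by $u(S)=0$ if a beacon is heard for $S$, and $u(S)=1$ for all other subsets. In particular, $u\ne0$.

**Link.** The link consists of the vector $f_0'-Zf_0$ and, for each pair $\{\omega,\omega+u\}$, the two symbols
$$f_r(\omega)-f_r(\omega+u),\qquad f_r'(\omega)-f_r'(\omega+u).$$
It has $2|\Omega|$ symbols per copy, and hence size $\kappa$.

To compute $\Delta$, project the ambiguity space onto $(f,f')$. The projection contains every assignment whose keys vanish in all groups where the receiver is not blind. All its elements have vanishing keys in the groups that the receiver holds.

- A receiver that holds more than $r$ keys has $\Delta=\kappa$.
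- A receiver that is blind to more than $r$ keys has $\Delta=0$, because the link map is onto when $f_0,f_r,f_0',f_r'$ are free.
- For an exact receiver with set $S$, the link is a square map of $(f_r,f_r')$, so $\Delta$ is the dimension of its kernel.

In the last case, (9) shows that $f_0'=Zf_0$ is equivalent to $f_r'(\omega)=(-1)^{\omega(S)}f_r(\omega)$ for all $\omega$. The two equations for a pair then become
$$f_r(\omega)=f_r(\omega+u),\qquad f_r(\omega)=(-1)^{u(S)}f_r(\omega+u).$$
They coincide if $u(S)=0$, and force both entries to vanish if $u(S)=1$. Therefore
$$\Delta=\tfrac\kappa4\,1_{\{u(S)=0\}}\qquad\text{for an exact receiver}. \tag{10}$$
Call a receiver *ambiguous* if none of the three cases applies.

**Probabilities.** A receiver is exact with probability
$$p_*\ge\binom{2r}r4^{-r}(1-C\varepsilon)^{2r}\ge c/\sqrt r,$$
and its set is then uniform. Also $p_*\le C/\sqrt r$.

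Let $X$ be the number of groups in which it is partial, so that $\mathbb EX\le C\varepsilon_0$. An ambiguous receiver has $X\ge1$ and holds between $r-X$ and $r$ keys. Given $X$, the number of keys held is binomial with $2r-X$ trials and success probability in $[\frac13,\frac23]$. It lies in the stated range with probability at most $C(X+1)/\sqrt r$. Hence, for small $\varepsilon_0$,
$$\mathbb P(\text{ambiguous})\le C\varepsilon_0/\sqrt r\le p_*/32.$$

**Drift.** Define
$$Y^0=(\text{redundancy in the groups})+(N'-\kappa)^++\min(N',\kappa)\,1_{\{\text{more than }r\text{ keys held}\}}.$$
This depends only on the receiver's own erasures in the round, so its law does not depend on whether the receiver is active. By (4), $0\le Y_s-Y^0\le\kappa$, and the difference vanishes unless the receiver is exact or ambiguous.

An active exact receiver always has $u(S)=0$. By (10),
$$\mathbb E(Y_s-Y^0)\ge0.9\,p_*\kappa/4\qquad\text{for an active receiver}.$$
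The erasures of an inactive receiver are independent of $u$, which vanishes on at most $n\le\binom{2r}r/8$ sets. Thus
$$\mathbb E(Y_s-Y^0)\le p_*\kappa/32+p_*\kappa/32\qquad\text{for an inactive receiver}.$$
With $J_s=\mathbb EY^0+p_*\kappa/7$, the drift conditions of Lemma 1 hold for $\mu=p_*\kappa/16$.

Each slot changes the redundancy in the groups by at most one, and the redundancy in the link is at most $C\kappa$. By (3), the exponential moment condition holds with $\sigma=C\sqrt\ell$.

**Steering rate.** A round uses at most $3\ell$ fresh packets. Take $M=\lfloor\gamma T/(6\ell)\rfloor$ rounds and, for a small constant $c$,
$$h=\frac{c\mu}\ell\asymp\frac1{r^{7/2}\kappa}\asymp\frac1{r^2\sqrt{\nu+r^3}}.$$
If $\delta/h$ is small enough, then $\lambda\ge\gamma/2$ and $T\ge C/h^2\ge C\ell$. The rounds therefore fit, $M\asymp T/\ell$, and $\mu M/2\ge hT$.

Since $h\le\mu/(6\sigma^2)$, Lemma 1(a) gives $\mathbb Ee^{hw}\le10^{1/3}<e$, which is (S2). The failure probability in Lemma 1(b) is at most $C/(h^2T)\le C\delta/h\le\frac12$, which gives (S1). ∎
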